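\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\qexists}{\textsf{Exists}}
\newcommand{\qreport}{\textsf{Report}}

\title{Gapped Indexing in Almost Linear Space:\\ Many Gaps and Output-Sensitive Reporting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In gapped string indexing we preprocess a string of length $n$ for queries that consist of $k$ patterns and, for each two neighboring patterns, a range of allowed distances. For $k=2$, the known indexes of truly subquadratic size and sublinear query time spend polynomial time on each reported occurrence. For $k\ge3$, no index of nearly linear size was known to be polynomially faster than a scan of the string.

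We show that for all constants $k\geq2$ and $\eta>0$ there is an $\epsilon>0$ and an index of size $O(n^{1+\eta})$ that decides a query in $O(n^{1-\epsilon})$ time after reading the patterns. For two patterns, it reports all occurrences in polylogarithmic additional time per occurrence. The same holds for every constant $k$ if the ranges have width at most $n^\epsilon$, however long the gaps are. In the remaining case the time per occurrence is $O(n^\eta)$. We also obtain space $O(n^{1+\eta})$ and time $\Ot(n^{1-\epsilon}+\occ)$ for the reporting versions of 3SUM-Indexing and jumbled indexing. The main tool is an almost linear space data structure that evaluates a sum of polynomially many products of shifted arrays in polylogarithmic time per entry.
\end{abstract}

\section{Introduction}
A string index stores a string $S$ of length $n$ so that the occurrences of a pattern can be found without reading $S$. For a single pattern, the suffix tree~\cite{Weiner} uses linear space and constant time per occurrence. Many queries, such as motifs in biological sequences, consist instead of several patterns $P_1,\dots,P_k$ that must occur at prescribed distances. This is the \emph{gapped string indexing problem}.

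There are two simple solutions. We can list the occurrences of each pattern and merge the lists. This needs linear space, but it takes $\Omega(n)$ time when the patterns are frequent, even if the answer is empty. We can also precompute the answers for the frequent patterns. Since there are $n^{k-1}$ choices of distances, this takes about $n^{k-1}$ space for existence and $n^k$ space for reporting.

Bille, G{\o}rtz, Pedersen, and Steiner~\cite{BGPS} did much better for \emph{consecutive} occurrences of two patterns. Their index has size $\Ot(n)$ and reports $\occ\geq1$ pairs in $\Ot(|P_1|+|P_2|+n^{2/3}\occ^{1/3})$ time.\footnote{$\Ot$ hides polylogarithmic factors. In our results their degree may depend on the constants $k$ and $\eta$.} They rely on the scarcity of consecutive occurrences at large distance, and they asked whether comparable results hold when all pairs in the range are wanted. Subquadratic indexes for that problem have since been found~\cite{BGLPRS,DGYZ}, but they pay a polynomial factor for every occurrence. In almost linear space, the known bound is $n^{1-\epsilon}$ per occurrence.

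We give an index of almost linear size that pays $n^{1-\epsilon}$ only once and then spends polylogarithmic time per occurrence. Its size stays almost linear for any constant number of patterns.

\subsection{Setup and Results}
Fix $k\ge2$. A query consists of patterns $P_1,\dots,P_k$ of total length $|P|$ and ranges $[\alpha_j,\beta_j]$ for $1\le j<k$. An \emph{occurrence} is a tuple $(x_1,\dots,x_k)$ such that each $P_j$ occurs in $S$ at position $x_j$, and $x_{j+1}-x_j\in[\alpha_j,\beta_j]$ for all $j<k$. We support two operations.
\begin{itemize}
\item \qexists: decide whether the query has an occurrence.
\item \qreport: list all $\occ$ occurrences of the query.
\end{itemize}

\begin{theorem}\label{thm:main}
For all constants $k\ge2$ and $\eta>0$ there is an $\epsilon>0$ such that every string of length $n$ has an index of size $O(n^{1+\eta})$ that supports
\begin{enumerate}[(i)]
\item \qexists\ in $O(|P|+n^{1-\epsilon})$ time,
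\item \qreport\ in $O(|P|+n^{1-\epsilon})+\Ot(\occ)$ time, if $k=2$ or if $\beta_j-\alpha_j\le n^\epsilon$ for all $j$, and
\item \qreport\ in $O(|P|+n^{1-\epsilon}+n^\eta\occ)$ time in general.
\end{enumerate}
\end{theorem}

All bounds are worst-case bounds on the word RAM. Queries are deterministic, and the index is built in expected polynomial time. The exponent $\epsilon$ is very small, so the theorem answers the question of~\cite{BGPS} qualitatively and does not reach their exponent $2/3$.

The result carries over to two related problems. In \emph{3SUM-Indexing} we store two sets of $n$ integers of polynomial magnitude, and a query asks for all pairs, one from each set, with a given sum. In \emph{jumbled indexing} we store a string of length $n$, and a query asks for all substrings with a given histogram of letters.

\begin{corollary}\label{cor:sum}
For every $\eta>0$ there is an $\epsilon>0$ such that 3SUM-Indexing, and jumbled indexing over any constant alphabet, can be solved in $O(n^{1+\eta})$ space with reporting time $\Ot(n^{1-\epsilon}+\occ)$.
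\end{corollary}

\subsection{Techniques}
The occurrences of a query with exact distances are the nonzero entries of a product of shifted bit vectors. To find them, it suffices to fold this product into a short sketch. We therefore study arrays of the form
\[
x\longmapsto\sum_{t=1}^{R}f_{t,1}(x+d_1)\cdots f_{t,k}(x+d_k),
\]
where the arrays $f_{t,j}$ have length $N$ and are known in advance, the shifts $d_j$ form the query, and $R$ is a small power of $N$. We show how to produce such an array in $\Ot(N)$ time from $N^{1+\eta}$ space, for shifts in a group $\Z_q^L$. Integer shifts reduce to this case. There are three ingredients.

The first is a code for sums of \emph{juntas}, that is, sums of functions that each depend on a different small set of digits. The code has nearly optimal size, and it is decoded in batches with a constant number of reads per value. This solves the case $k=1$.

The second is an identity that writes a product of two shifted arrays as a sum of two parts. In the first part, the two arrays are read at addresses that agree, up to sign, in almost all digits. Their product can then be stored as a single array, which lowers $k$ by one. In the second part, the arrays have been summed over two subgroups. This symmetry lets us merge many products into one, up to an error that is determined by its values on few positions.

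The third is a recursion that applies the identity to $\Theta(\log N/\log\log N)$ groups of digits. Each application saves only a polylogarithmic factor, but the savings multiply while the overheads add. This brings the $R$ products per entry down to polylogarithmically many. Because the loss is so small, we can use the result for $k-1$ factors as a subroutine for $k$ factors.

\subsection{Related Work}
Bille et al.~\cite{BGLPRS} connected gapped indexing for two patterns with 3SUM-Indexing. For $0\le\delta\le1$ they obtain time $\Ot(|P|+n^\delta(\occ+1))$ in space $\Ot(n^{2-\delta/3})$ or $\Ot(n^{3-2\delta})$. This already gives Theorem~\ref{thm:main}(i) for $k=2$. Dinur, Golovnev, Yan, and Zhu~\cite{DGYZ} obtain time $\Ot(|P|+\min(n^{3\delta},n^{1/2+\delta})+n^{2\delta}\occ)$ in space $\Ot(n^{2-\delta})$. These papers build on data structures for 3SUM-Indexing based on function inversion~\cite{GGHPV,KP,DG}, which need more than $n^{3/2}$ space for sublinear query time. For more than one gap, the indexes with worst-case guarantees, such as~\cite{BGVV}, are aimed at short gaps and depend exponentially on the total gap length. The practical indexes~\cite{BGP,CPZ} merge or filter lists of occurrences.

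Closest in method are two recent papers. Alman and Vassilevska Williams~\cite{AV} compute selected entries of a thin matrix product from a table that is polynomially smaller than the product. Smith~\cite{Smith} superimposes the answers to many set intersection queries and obtains constant time per reported element in less space than had been conjectured. We take from these papers the plan of splitting an answer into a shared table and a cheap correction. Their savings in space are small powers, whereas we have to save almost all of $n^k$.

Lemma~\ref{lem:merge} is a variant of the low-rank phenomenon in~\cite{AV}, which goes back to Sch\"onhage~\cite{Schonhage} and Coppersmith~\cite{Coppersmith}. We give a short direct proof by aggregation in the style of Winograd~\cite{Winograd} and Pan~\cite{Pan}. The code in Section~\ref{sec:junta} restricts polynomials to lines, as in the local decoding of Reed--Muller codes, and is in the spirit of coded caching~\cite{MN}. The recovery of sparse vectors by hashing and bit tests is standard~\cite{CM}.

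\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:junta} gives the code for sums of juntas, and Section~\ref{sec:identities} proves two identities. Section~\ref{sec:core} combines them into the data structure for shifted products. Section~\ref{sec:index} proves Theorem~\ref{thm:main}, and Section~\ref{sec:sum} proves Corollary~\ref{cor:sum}.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{0,\dots,n-1\}$. Logarithms are binary and words have $\Theta(\log n)$ bits. We assume that $\eta\le1$ and that the input is sufficiently large.

\paragraph{Strings.}
With a suffix tree and perfect hashing we find the suffix array interval of a pattern in time linear in its length. A \emph{canonical set} is the set of positions stored in a dyadic interval of the suffix array. The occurrences of a pattern are a disjoint union of $O(\log n)$ canonical sets. We keep every canonical set as a sorted list, in $O(n\log n)$ space in total, and we test membership in constant time with the inverse suffix array.

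\paragraph{Codes.}
We use two forms of the Gilbert--Varshamov bound.
\begin{enumerate}[(C1)]
\item If $M\ge8d$, then $\F_2^M$ has a subspace of dimension $d$ whose nonzero vectors have weight at least $M/4$. Indeed, a random generator matrix fails with probability at most $2^de^{-M/8}<1$.
\item Over an alphabet of size $Q$, the greedy algorithm finds $Q^{(1-\gamma)M}2^{-M}$ words of length $M$ with pairwise distance at least $\gamma M$.
\end{enumerate}

\section{Storing Sums of Juntas}\label{sec:junta}
A point $w\in([q]^m)^L$ consists of $L$ \emph{groups} of $m$ \emph{coordinates}. We say that a function of $w$, and possibly of further arguments, is a \emph{$\theta$-junta} if it depends on at most one coordinate of each group, except in at most $\theta L$ groups.

\begin{lemma}\label{lem:junta}
For all $m\ge2$ and $\eta>0$ there are a prime $p$, a number $\theta\in(0,1)$, and infinitely many $q$ with the following property. For every $L$ there is an integer $1\le B\le q^{\eta L}$ such that any sum $\varphi:([q]^m)^L\times[B]\to\F_p$ of $\theta$-juntas can be stored in $O(q^{(1+\eta)L})$ space, and for any given $w$ the $B$ values $\varphi(w,\cdot)$ can be computed in $O(LB)$ time.
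\end{lemma}

The number of summands is arbitrary, and each may depend arbitrarily on the last argument.

\paragraph{Parameters.}
Let $c$ be a large integer and put $\xi=\theta=1/c$, $\delta=1/m+\xi$, and $\nu=\delta+4\xi<1$. Each summand depends on at most a $\delta$ fraction of the $mL$ coordinates. Choose a prime $p$ so large that a set $A\subseteq\F_p$ of size $\lfloor\xi p/(8c)\rfloor$ satisfies $|A|\ge p^{1-\xi}$. Put $D=c(|A|-1)$. Choose $u$ with $(1-\nu)^u\le\xi$, and integers $g_1,\dots,g_u$ with
\[
g_{j-1}=(1-\nu)g_j\qquad\text{and}\qquad g_1\ge(20p/\xi)^2 .
\]
There are infinitely many such choices. Let $g=\sum_jg_j$ and $q=p^{cg}$, and view each coordinate as $g$ \emph{symbols} from $\F_p^c$. We split $w$ into parts $w^1,\dots,w^u$, where $w^j$ takes $g_j$ symbols from every coordinate. Thus $w^j$ has $M_j=mLg_j$ symbols.

\subsection{One Compression Step}
Fix $j$ and write $M=M_j$. For $\kappa\in A^c$ and $e\in[p]$, define a polynomial in $(s,z)\in\F_p\times\F_p^c$ by
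\[
\chi_{\kappa,e}(s,z)=
\begin{cases}
s^e&\text{if }e<D,\\
s^{e-D}\prod_{l=1}^{c}\prod_{a\in A\setminus\{\kappa_l\}}(z_l-as)&\text{if }e\ge D.
\end{cases}
\]
Restrict it to a line $z=w+s\kappa'$ with $\kappa'\in A^c$. For $e\ge D$, the coefficient of $s^e$ is $\prod_l\prod_{a\ne\kappa_l}(\kappa'_l-a)$. So the restriction always has degree at most $e$. Its degree is exactly $e$ if $\kappa'=\kappa$, and at most $e-1$ if $\kappa'\ne\kappa$ and $e\ge D$.

By (C2), there is a code $\mathcal K\subseteq(A^c)^M$ with distance at least $(\delta+\xi)M$ and
\begin{equation}\label{eq:code}
|\mathcal K|\ge p^{(1-\xi)c(1-\delta-\xi)M-M}\ge p^{(c+1)(1-\nu)M}.
\end{equation}
Call $e\in[p]^M$ \emph{typical} if it satisfies the following two conditions.
\begin{enumerate}[(a)]
\item The sum of $\bigl|\sum_{i\in I}(e_i-\frac{p-1}2)\bigr|$ over the $mL$ coordinates is at most $\xi M/5$. Here $I$ is the set of the $g_j$ symbols of the coordinate.
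\item At most $\xi M/2$ entries of $e$ are smaller than $D$.
\end{enumerate}
For a random $e$, the quantities in (a) and (b) have expectations at most $mLp\sqrt{g_j}\le\xi M/20$ and $DM/p\le\xi M/8$. By Markov's inequality, the set $\mathcal E_j$ of typical vectors has size at least $p^M/2$.

We encode a function $\psi:\mathcal K\times(\F_p^c)^M\times\mathcal E_j\to\F_p$ by the function
\begin{equation}\label{eq:encode}
\Psi(s,z)=\sum_{\kappa'\in\mathcal K}\ \sum_{e'\in\mathcal E_j}\psi\bigl(\kappa',(z_i-s_i\kappa'_i)_i,e'\bigr)\prod_{i=1}^M\chi_{\kappa'_i,e'_i}(s_i,z_i)
\end{equation}
on $\F_p^M\times(\F_p^c)^M$. The encoding is linear and its domain has size $p^{(c+1)M}$.

\begin{lemma}\label{lem:step}
Let $\psi(\kappa,w,e)$ be a sum of functions that each depend on $w$ only through the symbols of at most $\delta mL$ coordinates. Then for any $(\kappa,w)$, all values $\psi(\kappa,w,\cdot)$ can be computed from $p^M$ values of $\Psi$ in $O(Mp^M)$ time.
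\end{lemma}
\begin{proof}
Read the function $s\mapsto\Psi(s,(w_i+s_i\kappa_i)_i)$. For each $i$, the polynomials $\chi_{\kappa_i,e}(s_i,w_i+s_i\kappa_i)$ have degrees $e=0,\dots,p-1$, so they form a basis of the functions on $\F_p$. Expand the function we have read in the product of these bases, one variable at a time. We claim that the coefficient with index $e\in\mathcal E_j$ is $\psi(\kappa,w,e)$. The terms of~\eqref{eq:encode} with $\kappa'=\kappa$ contribute exactly this value, so we must show that the others contribute nothing.

By linearity, assume that $\psi$ is a single summand. Let $I$ be the set of symbols of the coordinates that it ignores, and let $\mu=|I|(p-1)/2$. Consider a term with $\kappa'\ne\kappa$. Its factor $\psi(\kappa',\cdot,e')$ does not involve the variables $s_i$ with $i\in I$. The words $\kappa$ and $\kappa'$ differ in at least $\xi M$ symbols of $I$, and by (b) at least $\xi M/2$ of these have $e'_i\ge D$. The degree in $s_i$ drops for each such symbol. Hence, by (a), every basis element $e$ that occurs in this term satisfies
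\[
\sum_{i\in I}e_i\le\sum_{i\in I}e'_i-\frac{\xi M}2\le\mu+\frac{\xi M}5-\frac{\xi M}2<\mu-\frac{\xi M}5 .
\]
Such an $e$ is not typical.
\end{proof}

\subsection{Data Structure}
Identify $[B]$ with $\mathcal E_1\times\dots\times\mathcal E_u$. We define functions $\varphi_j(y^j;w^{j+1},\dots,w^u;e^{j+1},\dots,e^u)$ for $j=0,\dots,u$. Here $\varphi_0=\varphi$, and $y^0$ has a single value. To obtain $\varphi_j$, identify the values of $y^{j-1}$ with distinct words of the code $\mathcal K$ of step $j$, and let $\varphi_{j-1}$ be zero on the unused words. Then apply~\eqref{eq:encode} to the arguments $(y^{j-1},w^j,e^j)$, for each value of the remaining arguments. This replaces the three arguments by $y^j=(s,z)$, which has $p^{(c+1)M_j}$ values. By~\eqref{eq:code} and $M_j=(1-\nu)M_{j+1}$, the next code has enough words. We store $\varphi_u$, the codes, and the sets $\mathcal E_j$.

\paragraph{Space Analysis.}
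We have $g\ge(1-\xi)g_u/\nu$. Therefore $\varphi_u$ has
\[
p^{(c+1)mLg_u}\le q^{L(1+\xi)(1+5m\xi)/(1-\xi)}
\]
entries, and $B\le p^{mLg}=q^{m\xi L}$. Both bounds are as claimed when $c$ is large enough.

\paragraph{Query Algorithm.}
Each step is linear, and it creates no dependence on a symbol of a later part that a summand ignores. So Lemma~\ref{lem:step} applies in every step. To compute $\varphi_{j-1}$ at given $y^{j-1},w^j,\dots,w^u$ for all $e^j,\dots,e^u$, we compute $\varphi_j$ recursively at $p^{M_j}$ values of $y^j$ and decode. The total time is $O(L\prod_jp^{M_j})=O(2^uLB)=O(LB)$. This proves Lemma~\ref{lem:junta}.

\section{Two Identities}\label{sec:identities}
Both identities concern functions from a cube $\F_2^\ell$ to an arbitrary field. We will use them with $\ell=O(\log\log n)$. A function is \emph{$H$-invariant} if it is constant on the cosets of the subspace $H$.

\subsection{Merging Products}
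\begin{lemma}\label{lem:merge}
Let $\rho=2^\lambda$ for an integer $\lambda\ge1$, and let $H,H'\subseteq\F_2^\ell$ be subspaces of dimension $320\lambda$ with $H\cap H'=\{0\}$. There are a set $O\subseteq\F_2^\ell$ of size at most $2^\ell/\rho$ and linear operators $\Pi$ and $K_t,K'_t$ for $t\in[\rho]$ with the following properties. The function $\Pi f$ depends only on the values of $f$ on $O$. If all $f_t$ are $H$-invariant and all $g_t$ are $H'$-invariant, then $U=\sum_tK_tf_t$ and $V=\sum_tK'_tg_t$ satisfy
\begin{equation}\label{eq:merge}
\sum_{t\in[\rho]}f_tg_t=UV+\Pi\Bigl(\sum_{t\in[\rho]}f_tg_t-UV\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
We treat each coset of $H+H'$ separately. Identify it with $Y\times Y$, where $Y=\F_2^{320\lambda}$, so that $f_t$ depends only on the first argument $x$ and $g_t$ only on the second argument $y$. It suffices to find $U$ and $V$ such that $\sum_tf_tg_t-UV$ lies in a fixed space of dimension at most $|Y|^2/\rho$. A member of such a space is a linear function of its values on a fixed set of at most $|Y|^2/\rho$ points, which gives $O$ and $\Pi$.

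By (C1) there are $\rho$ binary words of length $20\lambda$ with pairwise distance at least $5\lambda$. Append to each word its complement. The resulting words describe sets $T_t\subseteq[40\lambda]$ with $|T_t\setminus T_{t'}|\ge5\lambda$ for $t\ne t'$. Again by (C1), there are independent vectors $v_i\in Y$, $i\in[40\lambda]$, whose nonzero combinations have weight at least $80\lambda$. Let $C_t$ be the span of the $v_i$ with $i\in T_t$, and let $C'_t$ be the span of the other $v_i$.

For $v\in Y$, let $\pi_v$ be the permutation of $Y\times Y$ that exchanges the bits $x_l$ and $y_l$ wherever $v_l=1$. Put
\[
F_t=\sum_{v\in C_t}f_t\circ\pi_v,\qquad G_t=\sum_{v'\in C'_t}g_t\circ\pi_{v'},\qquad U=\sum_tF_t,\qquad V=\sum_tG_t .
\]
Then $UV-\sum_tf_tg_t$ is a sum of functions of two kinds.

The first kind is $(f_t\circ\pi_v)(g_t\circ\pi_{v'})$ with $v\in C_t$, $v'\in C'_t$, and $(v,v')\ne(0,0)$. Wherever $v_l\ne v'_l$, both factors read the same one of the bits $x_l,y_l$. So the product ignores a fixed set of at least $80\lambda$ bits. There are at most $2^{41\lambda}$ triples $(t,v,v')$, so these functions lie in a fixed space of dimension at most $2^{-39\lambda}|Y|^2$.

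The second kind is $F_tG_{t'}$ with $t\ne t'$. It is invariant under $\pi_v$ for all $v\in C_t\cap C'_{t'}$, a group of order at least $2^{5\lambda}$. Each nonzero $v$ in this group fixes at most $2^{-80\lambda}|Y|^2$ points. By Burnside's lemma, the group has at most $(2^{-5\lambda}+2^{-80\lambda})|Y|^2$ orbits, and this bounds the dimension of the space of invariant functions. There are fewer than $2^{2\lambda}$ pairs $(t,t')$.

The total dimension is at most $(2^{-39\lambda}+2^{-3\lambda}+2^{-78\lambda})|Y|^2\le|Y|^2/\rho$.
\end{proof}

\subsection{Creating Invariance}
We now work with formal integer combinations of pairs $[\mu,\nu]$, where $\mu,\nu\in\F_2^\ell$. The pair $[\mu,\nu]$ will stand for the product of $f$ translated by $\mu$ and $g$ translated by $\nu$. Its \emph{agreement} is the number of positions $l$ with $\mu_l=\nu_l$. A \emph{branch of power $\rho$} is a combination
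\[
\pm\sum_{h\in H}\sum_{h'\in H'}[\mu+h,\nu+h'],
\]
where $\rho,H,H'$ are as in Lemma~\ref{lem:merge}. So a branch stands for a single product of an $H$-invariant and an $H'$-invariant function.

\begin{lemma}\label{lem:branches}
For every $\theta\in(0,1)$ there is an integer $C_\theta\geq1$ such that the following holds for every integer $\lambda\ge1$ and $\ell=C_\theta\lambda$. There is a sum $E$ of branches whose powers satisfy $\sum1/\rho\le2^{-\lambda}$, such that $[0,0]-E$ is a combination of pairs with agreement at most $\theta\ell$.
\end{lemma}
\begin{proof}
We maintain a list of signed pairs, initially $[0,0]$, for $J=\lceil\log_{4/3}(1/\theta)\rceil$ rounds. Define $n_1=1$, $\lambda_j=\lambda+j+\log n_j$, and $n_{j+1}=n_j2^{640\lambda_j}$. Then $\lambda_J=O_\theta(\lambda)$, so we can choose $C_\theta$ such that $\theta\ell\ge8\cdot640\lambda_J$.

At the start of round $j$ the list has at most $n_j$ pairs. Consider each pair $[\mu,\nu]$ whose set $I$ of agreeing positions has size more than $\theta\ell$. By (C1), there is a subspace of dimension $640\lambda_j$, supported on $I$, whose nonzero vectors have weight at least $|I|/4$. Write it as $H\oplus H'$ with equal dimensions. Then
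\[
[\mu,\nu]=\sum_{h,h'}[\mu+h,\nu+h']-\sum_{(h,h')\ne(0,0)}[\mu+h,\nu+h'] .
\]
The first sum is a branch of power $2^{\lambda_j}$. We add it to $E$ with the sign of the pair, and replace the pair by the remaining pairs, with their signs. Each of them has agreement at most $3|I|/4$.

After $J$ rounds, all agreements are at most $\theta\ell$. Moreover, $\sum1/\rho\le\sum_jn_j2^{-\lambda_j}\le2^{-\lambda}$.
\end{proof}

Every power is at most $2^\ell$, so $E$ has at most $2^\ell$ branches.

\section{Sums of Shifted Products}\label{sec:core}
We state the problem in a form that is preserved by induction on the number of factors. We call the $L$ entries of a vector in $\Z_q^L$ its \emph{digits}.

A \emph{$(k,m)$-instance with $B$ copies} is a list of \emph{terms}. Term $t$ has an \emph{exceptional set} $X_t\subseteq[L]$ and $k$ \emph{factors}. Factor $j$ consists of a \emph{route} $a_{t,j}\in[m]^L$ and a table $f_{t,j}$ with values in $\F_p$. A query is a matrix $c\in\Z_q^{m\times L}$. A route $a$ selects the shift $c[a]=(c_{a(l),l})_l\in\Z_q^L$ from the query. We write $c|X$ for the columns of $c$ with index in $X$. The answer to the query is the whole array
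\begin{equation}\label{eq:answer}
(x,e)\longmapsto\sum_t\prod_{j=1}^kf_{t,j}\bigl(x+c[a_{t,j}],\,c|X_t,\,e\bigr),\qquad(x,e)\in\Z_q^L\times[B].
\end{equation}
Split the digits into consecutive \emph{blocks} of $G$ digits. The instance is \emph{$(G,\theta)$-regular} if every route is constant on every block, there are at most $2^{mL/G}$ terms, and $|X_t|\le\theta L$ for all $t$.

\begin{theorem}\label{thm:core}
For all $k\ge1$, $m\ge2$, and $\eta>0$ there are a prime $p$, an integer $G$, a number $\theta\in(0,1)$, and infinitely many $q$ with the following property. Let $L=rbG$ for positive integers $r$ and $b$ with $r\le2^b$. Then there is an integer $1\le B\le q^{\eta L}$ such that every $(G,\theta)$-regular $(k,m)$-instance with $B$ copies can be stored in $2^{O(b)}q^{(1+\eta)L}$ space and queried in $2^{O(b)}Bq^L$ time.
\end{theorem}

The hidden constants depend on $k,m,\eta,q$. Note that $L\le2^{O(b)}$. In our application $2^{O(b)}$ is polylogarithmic. It will matter that $G$ does not depend on $q$.

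The proof is by induction on $k$. For $k=1$, let $G=1$ and apply Lemma~\ref{lem:junta} with $2m$ coordinates per group. Group $l$ holds the values $x_l+c_{a,l}$ and $c_{a,l}$ for $a\in[m]$. Each term is a $\theta$-junta in these coordinates, and we make one call for each $x$. In the rest of this section, $k\ge2$.

\subsection{Reflections}
Let $p,G',\theta'$ be the constants for $(k-1,m^3,\eta/2)$, and let $q\ge2^{2/\eta}$ be one of the corresponding values of $q$. Put
\[
\theta=\theta'/3,\qquad\lambda_0=\lceil m/\theta\rceil+2m+4,\qquad G=C_\theta\lambda_0G',\qquad\lambda=\lambda_0b,\qquad\ell=C_\theta\lambda .
\]
Split the digits into $r$ consecutive \emph{regions} of $b$ blocks. Each region also splits into $\ell$ \emph{subblocks} of $G'$ digits, so there are $L'=r\ell$ subblocks in all. Since $L=r\ell G'$ and $r\le2^\ell$, the induction hypothesis applies with $\ell=O(b)$ in place of $b$. Let $B'$ be its number of copies, and set $B=2^{L'}B'\le q^{\eta L}$.

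We index the $B$ copies by $(u,e)\in\F_2^{L'}\times[B']$. An \emph{array} is a function of $(x,u,e)$, and a \emph{slice} is the restriction of an array to one value of $u$. Fix a query $c$. Let the array $f_t$ be the first factor of term $t$ in~\eqref{eq:answer}, and let $g_t$ be the product of the other factors. We want to compute $\sum_tf_tg_t$.

Suppose that the first two routes of term $t$ have values $a$ and $a'$ on some subblock. The \emph{reflection} of $t$ on this subblock flips the subblock's bit of $u$ and maps
\[
x_l\longmapsto-x_l-c_{a,l}-c_{a',l}
\]
for all digits $l$ of the subblock. It is an involution. For $\mu\in\F_2^{L'}$, let $\sigma_t^\mu f$ be the array $f$ composed with the reflections of $t$ on the subblocks selected by $\mu$. A reflection changes the addresses of the factors as follows:
\begin{equation}\label{eq:reflect}
\begin{gathered}
x_l+c_{a,l}\mapsto-(x_l+c_{a',l}),\qquad x_l+c_{a',l}\mapsto-(x_l+c_{a,l}),\\
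x_l+c_{a'',l}\mapsto-(x_l+c_{a,l}+c_{a',l}-c_{a'',l}).
\end{gathered}
\end{equation}

Call an array \emph{easy} if it has one of the three forms
\begin{equation}\label{eq:easy}
\sum_{t,\mu}\gamma_{t,\mu}(u)\,\sigma_t^\mu f_t,\qquad
\sum_{t,\nu}\gamma_{t,\nu}(u)\,\sigma_t^\nu g_t,\qquad
\sum_{t,\mu,\nu}\gamma_{\mu,\nu}\,(\sigma_t^\mu f_t)(\sigma_t^\nu g_t).
\end{equation}
Here the coefficients must not depend on the query, and the last sum may only use pairs $\mu,\nu$ that agree in at most $2\theta L'$ positions.

\begin{lemma}\label{lem:easy}
Every slice of an easy array is the answer of a fixed $(G',\theta')$-regular $(k-1,m^3)$-instance with $B'$ copies to the query with entries $c_{a,l}+c_{a',l}-c_{a'',l}$.
\end{lemma}
\begin{proof}
The new query contains the old one, by taking $a'=a''$. By~\eqref{eq:reflect}, a reflected factor at a fixed $u$ is a factor for the new query whose route is constant on subblocks. The signs of the digits, the change of $u$, and the coefficients are absorbed in its table. There are at most $2^{mL/G}4^{L'}\le2^{m^3L'}$ terms. This settles the second form, and also the first after padding with constant factors.

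In the third form, consider the first two factors of $(\sigma_t^\mu f_t)(\sigma_t^\nu g_t)$. On a subblock where $\mu$ and $\nu$ differ, exactly one of them is reflected, so by~\eqref{eq:reflect} their addresses are negatives of each other. On any other subblock, the first address is determined by the second address and the columns of $c$ in that subblock. We add these at most $2\theta L$ digits to $X_t$. The product of the two factors is then a single factor with the route of the second, and the exceptional set has size at most $3\theta L=\theta'L$.
\end{proof}

\subsection{Splitting the Answer}
Take $E$ from Lemma~\ref{lem:branches} for $\theta$ and $\lambda$, and let $E_i$ be its copy on the subblocks of region $i$. Multiply pairs by $[\mu,\nu][\mu',\nu']=[\mu+\mu',\nu+\nu']$, and write $1=[0,0]$. Define
\[
Q_{i,s}=\sum_{\substack{I\subseteq\{i,\dots,r\}\\|I|\ge s}}\ \prod_{j\in I}E_j\prod_{j\in\{i,\dots,r\}\setminus I}(1-E_j).
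\]
Then $Q_{i,0}=1$. For $s\ge1$ we have $Q_{r+1,s}=0$ and
\begin{equation}\label{eq:rec}
Q_{i,s}=Q_{i+1,s}+E_i\,(Q_{i+1,s-1}-Q_{i+1,s}).
\end{equation}
For a combination $Q$ of pairs, let $Q^t(f,g)$ be the array obtained by replacing each $[\mu,\nu]$ by $(\sigma_t^\mu f)(\sigma_t^\nu g)$. With $s^*=\lceil\theta r\rceil$, we split the answer as
\begin{equation}\label{eq:split}
\sum_tf_tg_t=\sum_t(1-Q_{1,s^*})^t(f_t,g_t)+\sum_tQ_{1,s^*}^t(f_t,g_t).
\end{equation}
The combination $1-Q_{1,s^*}$ is the sum over the sets $I$ with $|I|<s^*$. Each of its pairs has agreement at most $\theta\ell$ in every region outside such a set, and hence at most $\theta\ell r+\theta r\ell=2\theta L'$ in total. So the first sum in~\eqref{eq:split} is easy. It remains to express the second sum by few products of easy arrays.

\subsection{A Light Formula}
The \emph{type} of a term in a region is the restriction of its first two routes to that region. There are at most $T=m^{2b}$ types per region. A type $\tau$ determines the reflections in region $i$, and these give a free action of $\F_2^\ell$ on the points $(x,u,e)$. The bits of $u$ in region $i$ identify each orbit with $\F_2^\ell$, and the action becomes translation. Therefore every linear operator on functions on $\F_2^\ell$ acts on arrays, orbit by orbit. We call such an operator \emph{$(i,\tau)$-local}. It is a combination of reflections in region $i$, with coefficients that depend only on the bits of $u$ in region $i$. Local operators for different regions commute, whatever their types. Lemma~\ref{lem:merge} holds for arrays, with $(i,\tau)$-local operators.

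A \emph{marking} $\omega$ assigns a type and a branch of $E$ to some of the regions. Let $\Pi_\omega$ be the product of the local operators $\Pi$ that Lemma~\ref{lem:merge} gives for the marked regions. The \emph{weight} $w(\omega)$ is the product of $1/\rho$ over the assigned branches. Thus $\Pi_\omega f$ depends on at most $w(\omega)2^{L'}$ slices of $f$. Also
\begin{equation}\label{eq:markings}
\sum_\omega w(\omega)\le(1+T2^{-\lambda})^r\le2 .
\end{equation}
A \emph{formula} is a sum of \emph{items} $\Pi_\omega(UV)$, and its weight is the sum of $w(\omega)$ over the items.

\begin{lemma}\label{lem:formula}
The array $\sum_tQ_{1,s^*}^t(f_t,g_t)$ is given by a formula of weight $2^{O(b)}$ in which all arrays $U$ and $V$ are easy. The markings do not depend on the query.
\end{lemma}
\begin{proof}
For every subset of the terms and all $i$ and $s$, we construct a formula for $\sum_tQ_{i,s}^t(f_t,g_t)$ that is valid for arbitrary arrays $f_t$ and $g_t$. Only the regions $i,\dots,r$ will be marked. Each $U$ will have the form $\sum_tK_tf_t$, where $K_t$ is a sum of products of operators that are local for the types of $t$ in these regions. Each $V$ will have the same form in the $g_t$. So $U$ and $V$ have the first two forms in~\eqref{eq:easy}. Let $\Phi(i,s)$ be the largest weight that the construction produces for any subset.

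For $s=0$ we take the items $f_tg_t$ with the empty marking, so $\Phi(i,0)\le2^{mrb}$. For $s\ge1$ we have $\Phi(r+1,s)=0$. Otherwise we use~\eqref{eq:rec}. The first summand is handled by recursion, with weight at most $\Phi(i+1,s)$.

For the second summand, fix a type $\tau$ in region $i$ and a branch of $E_i$ with data $\mu,\nu,H,H',\rho$. For the terms of type $\tau$, put
\[
\bar f_t=\pm\sum_{h\in H}\sigma_t^{\mu+h}f_t,\qquad\bar g_t=\sum_{h'\in H'}\sigma_t^{\nu+h'}g_t .
\]
This type and branch contribute $\sum_t(Q_{i+1,s-1}-Q_{i+1,s})^t(\bar f_t,\bar g_t)$. Recursion gives a formula for it of weight at most $\Phi'=\Phi(i+1,s-1)+\Phi(i+1,s)$. That formula uses only operators for later regions, which commute with the reflections in region $i$. Hence all its arrays $U$ are $H$-invariant and all its arrays $V$ are $H'$-invariant, for the action of type $\tau$ in region $i$.

Suppose that $n_\omega$ of its items have marking $\omega$. Split them into $\lceil n_\omega/\rho\rceil$ groups of at most $\rho$ items, pad with zeros, and apply~\eqref{eq:merge} to each group. We obtain $\lceil n_\omega/\rho\rceil$ items with marking $\omega$. We also obtain at most $2n_\omega$ items in which region $i$ is marked in addition, and each of these has weight $w(\omega)/\rho$. The new arrays $U$ and $V$ have the required form. By~\eqref{eq:markings}, the new weight is at most $3\Phi'/\rho+2$. Summing over all types and branches gives
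\[
\Phi(i,s)\le\Phi(i+1,s)+3T2^{-\lambda}\bigl(\Phi(i+1,s-1)+\Phi(i+1,s)\bigr)+2T2^\ell .
\]

Let $\Phi_s=\max_i\Phi(i,s)$ and $\zeta=6rT2^{-\lambda}$. By the choice of $\lambda$,
\[
\zeta\le2^{3+b+2mb-\lambda}\le2^{-mb/\theta}\le1/2 .
\]
Summing the recurrence over $i$ gives $\Phi_s\le\frac\zeta2(\Phi_{s-1}+\Phi_s)+2rT2^\ell$, and so $\Phi_s\le\zeta\Phi_{s-1}+4rT2^\ell$. Since $s^*\ge\theta r$, we conclude that
\[
\Phi_{s^*}\le\zeta^{s^*}2^{mrb}+8rT2^\ell\le1+8rT2^\ell=2^{O(b)} .\qedhere
\]
\end{proof}

\subsection{Data Structure and Query Algorithm}
We need the $2^{L'}$ slices of the first sum in~\eqref{eq:split}. For each item $\Pi_\omega(UV)$ of the formula, we need at most $w(\omega)2^{L'}$ slices of $U$ and of $V$; items that need no slices are zero and are dropped. These are $2^{O(b)}2^{L'}$ slices in all, and their choice does not depend on the query. For each of them we store the instance from Lemma~\ref{lem:easy}, using the induction hypothesis. The space is $2^{O(b)}2^{L'}q^{(1+\eta/2)L}\le2^{O(b)}q^{(1+\eta)L}$.

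To answer a query, we compute all these slices, multiply matching slices of $U$ and $V$, and add the products that have the same marking. We then apply the operators $\Pi_\omega$ one region at a time. In stage $i$ we apply the operator for region $i$, where that region is marked, and add the arrays whose markings agree on the regions after $i$. After stage $r$ one array remains. We add the first sum in~\eqref{eq:split} to it.

\paragraph{Time Analysis.}
After stage $i$ we keep at most $w(\omega)2^{L'}$ slices for each marking $\omega$ of the later regions. By~\eqref{eq:markings}, these are at most $2\cdot2^{L'}$ slices. Each of them is a linear combination of $2^{O(b)}$ reflected slices of the previous stage. So the query performs $2^{O(b)}2^{L'}$ operations on slices, including the recursive queries, and each takes $2^{O(b)}B'q^L$ time. The total is $2^{O(b)}Bq^L$. This proves Theorem~\ref{thm:core}.

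All tables and recursion trees in the construction have size $2^{O(L)}$, so preprocessing takes expected time $2^{O(L)}$.

\section{Existence and Reporting}\label{sec:index}
We first pass from $\Z_q^L$ to the integers and from sums to lists of matches. We then handle patterns and ranges.

\subsection{Exact Shifts}
Consider $R$ terms, where term $t\in\{1,\dots,R\}$ consists of sets $A_{t,1},\dots,A_{t,k}\subseteq[N]$. Given shifts $d_1,\dots,d_k\in[-N,N]$, a \emph{match} is a pair $(x,t)$ with $x\in[N]$ and $x+d_j\in A_{t,j}$ for all $j$.

\begin{lemma}\label{lem:shifts}
For all positive integers $k$ and $C$ and every $\eta>0$ there is a $\tau\in(0,\eta]$ such that any $R\le N^{C\tau}$ terms can be stored in $O(N^{1+\eta})$ space with the following queries. Given the shifts, we can
\begin{enumerate}[(a)]
\item list all $x$ that belong to some match in $\Ot(N^{1+\tau})$ time, and
\item list all $K$ matches in $\Ot(N^{1+\tau}+K)$ time.
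\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Parameters.} Let $\eta'=\eta/(3k+4)$ and apply Theorem~\ref{thm:core} to $(k+1,k+1,\eta')$. Put $H=20CG$ and choose $q$ with $q^{\eta'}\ge H$. Let $h=\lceil q/H\rceil$ and $q_0=q-h$, so that $q/q_0\le2^{4/H}$. Let $b=\lceil\log\log N\rceil$, and let $L$ be the largest multiple of $bG$ with $q^{(1+\eta')L}\le N$. With $\sigma=1/((1+\eta')\log q)\le\eta'$ we have $2^L\le N^\sigma=\Ot(2^L)$. Set $\tau=4\sigma/H$. Then $R\le N^{\sigma/(5G)}\le2^{L/G}$.

\emph{Removing carries.} Let $W=q_0^L$, and let $Z$ be the least multiple of $B$ with $ZW\ge N$. Since $BW\le N$, we have $ZW\le2N$ and $Z=\Ot(N^{2\eta'})$. A \emph{cell} is an element of $\Z_Z\times\Z_q^L$. The number of cells is
\[
M=Zq^L\le2N\cdot2^{4L/H}\le2N^{1+\tau}.
\]
For $y\in[q]^L$ put $\val(y)=\sum_ly_lq_0^l$. Write $d_j=D_j+\val(c_j)$, where $c_j\in[h]^L$ consists of the base-$q_0$ digits of $d_j\bmod W$, each reduced modulo $h$. Then $D_j$ has $O(ZH^L)=\Ot(N^{3\eta'})$ possible values. We build a separate structure for each tuple $(D_1,\dots,D_k)$.

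Let $f_{t,j}(i,y)$ be the indicator of $iW+D_j+\val(y)\in A_{t,j}$. Let $f_0(i,y)$ be the indicator that $y\in[q_0]^L$ and $iW+\val(y)<N$. For $y\in[q_0]^L$, no digit of $y+c_j$ wraps around modulo $q$. Therefore the matches of term $t$ correspond bijectively, by $x=iW+\val(y)$, to the nonzero cells of
\[
F_t(i,y)=f_0(i,y)\prod_{j=1}^kf_{t,j}(i,y+c_j).
\]
A \emph{sketch} is an array $z\mapsto\sum_tw_tF_t(z+s_t)$ on the cells, where the weights $w_t\in\F_p$ and the cells $s_t$ are fixed during preprocessing. We can absorb $w_t$ and $s_t$ in the tables. So a sketch consists of $Z/B$ instances of Theorem~\ref{thm:core}, with constant routes and empty exceptional sets. It takes $\Ot(ZN)$ space and is evaluated in $\Ot(M)$ time.

\emph{Query (a).} We store $O(\log N)$ \emph{fingerprints}, which are sketches with independent uniform weights and all $s_t=0$. They are all zero at a cell without a match. At a cell with a match, they are all zero with probability $p^{-\Omega(\log N)}$. There are polynomially many queries and cells, so with high probability this never happens.

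\emph{Query (b).} We use rounds $i=0,\dots,\lceil\log R\rceil+1$, each with $O(\log N)$ independent trials. In a trial of round $i$, each term is given a uniform cell $s_t$ and is put in one of $2^i$ groups at random. For each group and each bit position, we store the sketch with $w_t=1$ if $t$ is in the group and has that bit set, and $w_t=0$ otherwise. If exactly one match of a group falls on a cell, then the sketches of the group spell its index $t$ at that cell, and $s_t$ gives its position. We decode a candidate at every cell in this way and verify it directly.

Two matches of the same term never collide. Two matches of different terms share a group and a cell with probability $1/(2^iM)$. If $2^iM\ge2K$, then a trial isolates any given match with probability at least $1/2$. Hence, with high probability, for every query such a round finds all matches.

We run the rounds in order. After each one, we subtract the matches found from the fingerprints, and we stop if all fingerprints are zero. The set of matches still missing at a cell does not depend on the fingerprint weights, and there are polynomially many such sets over all queries, rounds, and cells. So with high probability we never stop too early. Round $i$ takes $\Ot(2^iM)$ time, and the total is $\Ot(M+K)$.

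\emph{Space.} For each of the $\Ot(N^{3k\eta'})$ tuples we store $\Ot(R)=\Ot(N^{\eta'})$ sketches. The total is $\Ot(N^{1+(3k+3)\eta'})=O(N^{1+\eta})$. During preprocessing we test all queries and repeat the random choices if any of them fails.
\end{proof}

\subsection{Data Structure}
Take $\tau$ from Lemma~\ref{lem:shifts} for $k$, $C=4k$, and $\eta_0=\eta/(10k^2)$. Let $\epsilon=\tau$ and $\Delta=\lceil n^{3\tau}\rceil$. Split the positions of $S$ into $N=\lceil n/\Delta\rceil$ \emph{segments} of length $\Delta$. Then $\Delta^k\le N^{C\tau}$ and $N^{1+\tau}=O(n^{1-2\epsilon})$. A canonical set is \emph{large} if it has more than $n/\Delta^{k+1}$ elements. There are $O(\Delta^{k+1})$ large sets.

Consider any $k'\le k$, any large sets $A_1,\dots,A_{k'}$, and any integer intervals $I_1,\dots,I_{k'-1}\subseteq(-\Delta,\Delta)$. For each such choice we store the structure of Lemma~\ref{lem:shifts}. It has one term for each vector of offsets $o\in[\Delta]^{k'}$ with $o_{j+1}-o_j\in I_j$ for all $j$, and the sets of this term are
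\[
A_{o,j}=\{X\in[N]:X\Delta+o_j\in A_j\}.
\]
If $k'<k$ we repeat the first set and its shift. We also store the string structures from Section~\ref{sec:prelim}.

\paragraph{Space Analysis.}
There are $O(\Delta^{k(k+1)+2k})=O(n^{8k^2\eta_0})$ choices, and each takes $O(n^{1+\eta_0})$ space. The total is $O(n^{1+\eta})$.

\subsection{Query Algorithm}
We first divide the occurrences into polylogarithmically many disjoint \emph{cases}. For each pattern $P_j$ we choose one of its canonical sets $A_j$. Next, consider gap $j$ and two segments whose indices differ by $\delta$. The distances between their positions form the interval $[\delta\Delta-\Delta+1,\delta\Delta+\Delta-1]$. We call $\delta$ \emph{inner} if this interval is contained in $[\alpha_j,\beta_j]$. We call $\delta$ \emph{boundary} if the interval meets $[\alpha_j,\beta_j]$ and is not contained in it. The inner values form an interval. There are at most four boundary values, since the interval of each contains $\alpha_j$ or $\beta_j$. For each gap we choose either one boundary value or the interval of all inner values.

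Fix a case. A \emph{cluster} is a maximal run of patterns joined by boundary gaps. The segment $X$ of its first pattern determines the segments of all its patterns. A \emph{local occurrence at $X$} is a tuple of positions in these segments that belong to the chosen canonical sets and satisfy the ranges inside the cluster. We call $X$ \emph{good} for the cluster if there is a local occurrence at $X$.

\paragraph{Handling One Cluster.}
If some canonical set of the cluster is not large, then its elements give at most $n/\Delta^{k+1}$ candidates for $X$. We try all offsets for each candidate and find all local occurrences in $O(n/\Delta)$ time.

Otherwise, each boundary gap restricts $o_{j+1}-o_j$ to an interval $I_j$. The local occurrences are then exactly the matches of one of the stored structures, where the shifts are the partial sums of the chosen boundary values. If a shift is out of range, there are none.

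In both situations we can find the good segments in $\Ot(n^{1-2\epsilon})$ time. We can also list all $K$ local occurrences in $\Ot(n^{1-2\epsilon}+K)$ time.

\paragraph{Combining Clusters.}
Neighboring clusters are joined by an inner gap. Its only requirement is that the difference of their first segments lies in a given interval. Call a good segment \emph{live} if it belongs to a sequence of good segments, one for each cluster, that meets all these requirements. A forward and a backward pass with prefix counts find all live segments in $O(N)$ time. The case has an occurrence if and only if there is a live segment. This proves Theorem~\ref{thm:main}(i).

To report, we list the local occurrences at each live segment by trying all offsets, in $O(\Delta^k)$ time per segment. Every live segment is used by some occurrence, so there are at most $k\cdot\occ$ of them. We then enumerate the sequences of live segments by depth-first search, using binary search to find the continuations. The search has no dead ends, and every combination of local occurrences along a sequence is an occurrence. Hence the enumeration takes $\Ot(\occ)$ time. Since $\Ot(\Delta^k)=O(n^\eta)$, this proves (iii).

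For (ii), suppose first that $\beta_j-\alpha_j\le n^\epsilon$ for all $j$. Then no gap has an inner value. Each case has a single cluster, whose local occurrences are the output, and we list them in $\Ot(n^{1-2\epsilon}+\occ)$ time. If $k=2$, the only other possibility is a case with two clusters of one pattern each. There we find the local occurrences at a live segment by binary search in the canonical set instead of trying all offsets. Each of them takes part in an occurrence, so the time is again $\Ot(n^{1-2\epsilon}+\occ)$. This completes the proof of Theorem~\ref{thm:main}.

\section{3SUM-Indexing and Jumbled Indexing}\label{sec:sum}
We now prove Corollary~\ref{cor:sum}. After negating one set, a 3SUM-Indexing query $d$ asks for all $(a,a')\in A\times A'$ with $a'-a=d$. Take $\epsilon\le\eta/3$ from Theorem~\ref{thm:main} for $k=2$ and $\eta/3$. Choose a random prime $M$ between $n^{1+\epsilon/2}$ and $2n^{1+\epsilon/2}$. Build a string of length $3M$ with the letter \texttt{a} at the positions $a\bmod M$, the letter \texttt{b} at the positions $M+(a'\bmod M)$ and $2M+(a'\bmod M)$, and a blank elsewhere. Index this string, and keep a list of the elements in each residue class.

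Report the occurrences of \texttt{a} and \texttt{b} at distance $M+(d\bmod M)$. From the lists we obtain all pairs with $a'-a\equiv d\pmod M$, and we discard those with $a'-a\ne d$. A nonzero integer of polynomial magnitude has $O(1)$ prime factors in the range of $M$. So the expected number of discarded pairs is $\Ot(n^{1-\epsilon/2})$. With $O(\log n)$ independent primes, with high probability each of the polynomially many relevant values of $d$ has a prime that is within twice this bound. We check this during preprocessing. A query runs the searches for all primes in lockstep and returns the result of the first to finish. The space is $\Ot(n^{(1+\epsilon/2)(1+\eta/3)})=O(n^{1+\eta})$, and the time is $\Ot(n^{1-\epsilon/2}+\occ)$.

For jumbled indexing we use the standard reduction (see~\cite{BGLPRS}). Encode the histogram of each prefix as an integer in base $n+1$, and let $A=A'$ be the set of these $n+1$ distinct integers. The substrings with a given nonzero histogram correspond bijectively to the pairs whose difference is the encoding of that histogram.

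\section{Conclusion}
Gapped queries with any constant number of patterns can be answered in truly sublinear time from an index of almost linear size. For two patterns, or for ranges of small polynomial width, each reported occurrence costs only polylogarithmic time.

Several questions remain. Our exponent $\epsilon$ is tiny and tends to zero with $\eta$, and we do not know whether the same bounds hold in $\Ot(n)$ space. We have not determined the best query time for consecutive occurrences in linear space, which was also left open in~\cite{BGPS}. For three or more patterns with wide ranges we pay $n^\eta$ per occurrence, because our sketches cannot be restricted to the live segments. Finally, the code in Section~\ref{sec:junta} works over a field of constant size, so our method does not count the occurrences of three or more patterns exactly without listing them.

\begin{thebibliography}{99}
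\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
\bibitem{BGP} J.~Bader, S.~Gog, and M.~Petri. Practical variable length gap pattern matching. In \emph{Proc.\ SEA}, 2016.
\bibitem{BGLPRS} P.~Bille, I.~L. G{\o}rtz, M.~Lewenstein, S.~P. Pissis, E.~Rotenberg, and T.~A. Steiner. Gapped string indexing in subquadratic space and sublinear query time. In \emph{Proc.\ STACS}, 2024.
\bibitem{BGPS} P.~Bille, I.~L. G{\o}rtz, M.~R. Pedersen, and T.~A. Steiner. Gapped indexing for consecutive occurrences. arXiv:2102.02505.
\bibitem{BGVV} P.~Bille, I.~L. G{\o}rtz, H.~W. Vildh{\o}j, and S.~Vind. String indexing for patterns with wildcards. \emph{Theory Comput.\ Syst.}, 55(1), 2014.
\bibitem{CPZ} M.~C\'aceres, S.~J. Puglisi, and B.~Zhukova. Fast indexes for gapped pattern matching. arXiv:2002.12662.
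\bibitem{Coppersmith} D.~Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J.\ Comput.}, 11(3), 1982.
\bibitem{CM} G.~Cormode and S.~Muthukrishnan. What's hot and what's not: tracking most frequent items dynamically. \emph{ACM Trans.\ Database Syst.}, 30(1), 2005.
\bibitem{DG} I.~Dinur and A.~Golovnev. Improved time-space tradeoffs for 3SUM-Indexing. arXiv:2512.04258.
\bibitem{DGYZ} I.~Dinur, A.~Golovnev, C.~Yan, and Y.~Zhu. Function inversion reporting. arXiv:2611.13294.
\bibitem{GGHPV} A.~Golovnev, S.~Guo, T.~Horel, S.~Park, and V.~Vaikuntanathan. Data structures meet cryptography: 3SUM with preprocessing. In \emph{Proc.\ STOC}, 2020.
\bibitem{KP} T.~Kopelowitz and E.~Porat. The strong 3SUM-INDEXING conjecture is false. arXiv preprint, 2019.
\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen. Fundamental limits of caching. \emph{IEEE Trans.\ Inf.\ Theory}, 60(5), 2014.
\bibitem{Pan} V.~Y. Pan. Strassen's algorithm is not optimal: trilinear technique of aggregating, uniting and canceling for constructing fast algorithms for matrix operations. In \emph{Proc.\ FOCS}, 1978.
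\bibitem{Schonhage} A.~Sch\"onhage. Partial and total matrix multiplication. \emph{SIAM J.\ Comput.}, 10(3), 1981.
\bibitem{Smith} B.~Smith. Refuting the Strong SetIntersection Conjecture. arXiv:2612.48857.
\bibitem{Weiner} P.~Weiner. Linear pattern matching algorithms. In \emph{Proc.\ 14th Symposium on Switching and Automata Theory}, 1973.
\bibitem{Winograd} S.~Winograd. A new algorithm for inner product. \emph{IEEE Trans.\ Comput.}, C-17(7), 1968.
\end{thebibliography}

\end{document}
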